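\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Evict}{\textnormal{\textsc{Evict}}}
\newcommand{\eps}{\varepsilon}

\title{Non-Clairvoyant Coflow Scheduling:\\The Deterministic Ratio and the Power of Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online algorithms for scheduling coflows on an $m\times m$ switch. A coflow is a group of at most $g$ flows, and it completes when its last flow does. The algorithm learns the size of a flow only when the flow finishes, and it aims to minimize the total weighted completion time of the coflows. The best known competitive ratio was $O(\log g)$, and, to our knowledge, no superconstant lower bound was known.

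We show that the optimal deterministic ratio is $\Theta(\log g/\log\log g)$, and also $\Theta(\log m/\log\log m)$. Randomization gives an exponential improvement: an algorithm that sets aside some time for predicting port loads is $O(\log\log m)$-competitive. However, every randomized algorithm has ratio $\Omega(\log^* m)$, so a constant ratio is impossible. Both algorithms allow arbitrary weights and release dates. Both lower bounds hold already for concurrent open shop with unit weights and no release dates.
\end{abstract}

\section{Introduction}

A non-clairvoyant scheduler divides resources among jobs without knowing how much work they need. For total weighted completion time, this ignorance costs little. Round robin is $2$-competitive on one machine with unit weights~\cite{MPT}, and proportional fairness has a constant ratio under arbitrary packing constraints~\cite{IKM,JLM,JLZ}.

These guarantees assume that each job is useful on its own. In a data center, a stage of a computation often waits for a whole group of transfers, called a \emph{coflow}. When flow sizes are known, coflows can be scheduled within a constant factor of the optimum, both offline~\cite{AKPY,SG} and online~\cite{KLSSV}. In practice the sizes are often unknown, which led Chowdhury and Stoica~\cite{CS} to study the non-clairvoyant problem. For coflows with at most $g$ flows, Bhimaraju, Nayak, and Vaze~\cite{BNV} obtained ratio $O(g)$. Lindermayr, Liu, and Megow~\cite{LLM} improved this to $O(\log g)$. Their bound holds for arbitrary packing constraints and is optimal in that generality. For a switch, it leaves a gap between a constant and $O(\log g)$, and we ask:
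\begin{quote}
\emph{Can coflows of unknown size be scheduled within a constant factor of the optimum? If not, how large is the loss?}
\end{quote}

One of our subroutines takes its form from the Set-Aside Greedy algorithm of Banerjee, Gkatzelis, Hossain, Jin, Micha, and Shah~\cite{BGHJMS} for allocating public goods online. It promises each agent a base utility. It then invests in each good just enough to bring the sum of the agents' value-to-utility ratios below a threshold. Relative gains telescope into logarithms, which bounds the total investment. We apply this rule with coflows as agents and ports as goods, and use it to identify the coflows that cause congestion. A second telescoping argument bounds the time needed to finish the others.

\subsection{Our Results}

In Section~\ref{sec:shop}, we begin with concurrent open shop, the special case in which each flow connects an input to the output with the same index. We show that every deterministic algorithm has ratio $\Omega(\log m/\log\log m)$ on instances with $g\le m$.

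In Section~\ref{sec:det}, we match this bound for general coflows with a deterministic $O(\log g/\log\log g)$-competitive algorithm. This determines the deterministic ratio up to a constant factor.

In Section~\ref{sec:rand}, we allow randomization against an oblivious adversary. We give an $O(\log\log m)$-competitive algorithm and prove a lower bound of $\Omega(\log^* m)$. The latter answers the first question negatively for all algorithms. We do not determine the exact randomized ratio.

\subsection{Related Work}

\textbf{Scheduling individual jobs.} Im, Kulkarni, and Munagala~\cite{IKM} proved that proportional fairness has a constant ratio under packing constraints. The constant was reduced to $27$ by J\"ager, Lindermayr, and Megow~\cite{JLM}, and to $4$ by J\"ager, Lindermayr, and Zondervan~\cite{JLZ}. These results cover the case $g=1$.

\textbf{Scheduling groups.} The closest work is~\cite{LLM}, from which we take the idea of dividing a group's weight equally among its unfinished members. Our improvement comes from combining this division with eviction. Robert and Schabanel~\cite{RS} used equal division earlier, for sets of jobs with hidden speed-up curves, and obtained bounds of order $\log n/\log\log n$. In their model an algorithm can waste resources on a job that cannot use them, which does not happen on a switch.

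\textbf{Techniques.} Set-aside algorithms were introduced for private goods in~\cite{BGGJ} and extended to public goods in~\cite{BGHJMS}. With utilities capped, as they are here, the greedy step is also a close relative of primal-dual covering algorithms~\cite{BE} and of filtering in robust estimation~\cite{DKKLMS}. Our reduction to a common deadline is a variant of the doubling framework of~\cite{HSSW,KLSSV}. We also use progressive filling~\cite{BG}, doubling of size estimates~\cite{SWW}, and the second-moment method for indistinguishability~\cite{IS}.

\section{Model}

A switch has $m$ input ports and $m$ output ports. Coflow $k$ has a weight $w_k>0$, a release date $r_k\ge0$, and a nonempty set $F_k$ of at most $g$ flows. Flow $f$ has an input port, an output port, and a positive integer size $p_f$. Flows of one coflow with the same two ports can be merged, so we assume there are none. Hence we may take $g\le m^2$. We write $w_f=w_k$ for $f\in F_k$, and $w(A)=\sum_{k\in A}w_k$.

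\emph{Schedules.} At each time, the algorithm assigns rates $y_f\ge0$ to the released, unfinished flows, with total rate at most $1$ at each port. Flow $f$ finishes once it has received $p_f$ units of work. The completion time $C_k$ is the time at which the last flow of $F_k$ finishes, and the cost is $\sum_kw_kC_k$.

\emph{Information.} At time $r_k$, the algorithm learns $w_k$ and the ports of the flows in $F_k$. After that, it only observes flows finishing. It is $\alpha$-competitive if its expected cost on every instance is at most $\alpha\cdot\OPT$, where $\OPT$ is the optimal offline cost.

\subsection{Deadline Procedures}

A set $G$ of coflows is \emph{$\tau$-feasible} if the total size of its flows at each port is at most $\tau$.

\begin{definition}[Deadline Procedure]
Let $T,c\ge1$. A \emph{$(T,c)$-procedure} receives a set $A$ of released coflows and a number $\tau$, and schedules non-clairvoyantly for at most $T\tau$ time. For every $\tau$-feasible $G\subseteq A$, the expected weight that it leaves unfinished in $A$ must be at most
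\[
c\cdot w(A\setminus G)+w(A)/4 .
\]
\end{definition}

When analyzing a procedure, we fix $G$, write $\beta=w(A\setminus G)$, and rescale time and sizes so that $\tau=1$. The procedure does not know $G$. Flows may already have received work before it starts.

\begin{proposition}\label{prop:reduction}
A $(T,c)$-procedure yields a $(1+8c)T$-competitive algorithm.
\end{proposition}
\begin{proof}
For $j=0,1,\ldots$, run the procedure during $[T2^j,T2^{j+1})$ with $\tau=2^j$, on the unfinished coflows released by time $2^j$. Let $U_j$ be the expected weight of all coflows, released or not, that are unfinished after this phase. Let $U_{-1}$ be the total weight. Let $W_j$ be the weight that a fixed optimal schedule completes after time $2^j$. Sizes are at least $1$, so $U_{-1}=W_{-1}\le\OPT$. Also, $\sum_{j\ge-1}2^jW_j\le2\,\OPT$.

The coflows that the optimum completes by time $2^j$ are released by then and form a $2^j$-feasible set. Therefore $U_j\le cW_j+U_{j-1}/4$ for $j\ge0$. Every partial sum $S$ of $\sum_{j\ge-1}2^jU_j$ thus satisfies $S\le2c\,\OPT+S/2$, so $S\le4c\,\OPT$. The expected cost is at most
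\[
TU_{-1}+\sum_{j\ge0}T2^jU_{j-1}\le(1+8c)T\cdot\OPT. \qedhere
\]
\end{proof}

\subsection{The Greedy Eviction Step}

Our procedures maintain a set of \emph{active} coflows, initially $A$, which can only shrink. Each coflow has a \emph{promised utility} $u_k$, initially $1$. A \emph{good} is a nonnegative vector $a=(a_k)$, which will describe the loads of the coflows on one port.

The step $\Evict(a)$ raises an investment $z$ continuously from zero for as long as
\[
\sum_{k\text{ active}}\frac{a_k}{u_k}>2 .
\]
Meanwhile, $du_k/dz=a_k/w_k$ for each active $k$. When $u_k$ reaches $2$, coflow $k$ is \emph{evicted} and becomes inactive. This is the greedy step of~\cite{BGHJMS} with weights and a cap on utilities.

\begin{lemma}\label{lem:evict}
After $\Evict(a)$, we have $\sum_{k\text{ active}}a_k\le4$. If every good in a sequence of calls satisfies $\sum_{k\in G}a_k\le1$, then these calls together evict weight at most $2\beta$.
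\end{lemma}
\begin{proof}
The first claim follows from the stopping condition and $u_k\le2$. For the second, let $Z$ be the total investment. The hypothesis gives $\sum_{k\in G}w_k(u_k-1)\le Z$. While we invest, $\sum_kw_k\ln u_k$ grows at rate $\sum_{k\text{ active}}a_k/u_k>2$. Telescoping over the calls,
\[
2Z\le\sum_{k\in A}w_k\ln u_k\le\sum_{k\in G}w_k(u_k-1)+\beta\ln2\le Z+\beta .
\]
So $Z\le\beta$. An evicted coflow has $u_k-1=1$, so the evicted weight in $G$ is at most $Z$. The evicted weight outside $G$ is at most $\beta$.
\end{proof}

The lemma is unaffected if the caller also \emph{drops} coflows, meaning that it makes them inactive for other reasons.

\section{Warm Up: Concurrent Open Shop}\label{sec:shop}

Suppose that every flow connects some input $i$ to output $i$. We call this pair \emph{machine} $i$, and we call coflows \emph{jobs}. Note that $g\le m$. The machines now operate independently. The remaining difficulty is that a few jobs, which the optimum postpones, can absorb almost all the work on the machines that matter.

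\begin{theorem}\label{thm:detlb}
For every integer $L\ge1$, every deterministic algorithm has ratio at least $L/8$ on a concurrent open shop instance with unit weights, no release dates, and $g\le m=2^{O(L\log(2L))}$.
\end{theorem}
\begin{proof}
Let $h=\lceil8\ln(2L^2)\rceil$. The jobs are the $n=256^{hL}$ strings of length $hL$ over an alphabet of size $256$. There is a machine for each \emph{box}, that is, each product of $hL$ two-element subsets of the alphabet. A job has a flow on every box that contains it. Thus $m=\binom{256}{2}^{hL}$.

Divide the coordinates into $L$ blocks of length $h$, and draw a uniformly random string $s$. A job is \emph{$\ell$-bad} if it agrees with $s$ in at least $h/4$ coordinates of block $\ell$. It is \emph{good} if it is not $\ell$-bad for any $\ell$. The fraction of $\ell$-bad jobs is at most $2^h\cdot256^{-h/4}=2^{-h}\le1/(2L^2)$.

Time is divided into $L$ stages of length $n$. All machines start \emph{open}, and no flow finishes on an open machine. At the end of stage $\ell<L$, an open machine stays open exactly when both of the following hold:
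\begin{enumerate}
\item[(i)] in each coordinate of block $\ell$, its two-element set contains the symbol of $s$;
\item[(ii)] during stage $\ell$, it gave at most $n/L$ work to jobs that are not $\ell$-bad.
\end{enumerate}
All remaining machines close at the end of stage $L$. When a machine closes, each of its flows that has received work $q$ is assigned size $\lfloor q\rfloor+1$. For each $s$, this defines an instance consistent with the algorithm's observations. The algorithm's actions in stage $\ell$ depend only on the first $\ell-1$ blocks of $s$.

\emph{The optimum.} On any machine, good jobs receive at most $n$ work in total before its closing stage, and at most $n$ during that stage. Rounding adds at most $n$. So their load is at most $3n$, and the total load is at most $(L+1)n$. Serving good jobs first gives
\[
\OPT\le n\cdot3n+\frac{n}{2L}\cdot(L+1)n\le4n^2 .
\]

\emph{The algorithm.} Draw a uniformly random job $x$, independently of $s$. Form a box $B$ by using $\{s_i,x_i\}$ in coordinate $i$ if these symbols differ, and otherwise $s_i$ together with a uniformly random other symbol. Given $s$, the box $B$ is uniform among the boxes containing $s$. Hence, given $B$, the string $s$ is uniform in $B$.

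Machine $B$ always satisfies (i). Condition on $B$ and on the first $\ell-1$ blocks of $s$, which fixes the work done in stage $\ell$. Each job of $B$ agrees with $s$ in $\mathrm{Bin}(h,1/2)$ coordinates of block $\ell$. By Hoeffding's inequality, it fails to be $\ell$-bad with probability at most $e^{-h/8}\le1/(2L^2)$. By Markov's inequality, (ii) fails with probability at most $1/(2L)$.

So with probability at least $1/2$, machine $B$ stays open until time $Ln$, and then $C_x>Ln$. The cost averaged over $s$ is therefore at least $Ln^2/2$, and some $s$ gives ratio at least $L/8$.
\end{proof}

\section{General Coflows}\label{sec:det}

In the construction above, only a $1/\mathrm{poly}(L)$ fraction of the open machines survives each stage. We now show that an algorithm can force this rate of progress. Let $R$ be the least positive integer with $R^R\ge g$, so that $R=O(\log g/\log\log g)$ for large $g$.

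We use \emph{progressive filling} with positive bids $b_f$. It raises a common parameter $\theta$ from zero and sets $y_f=\theta b_f$, fixing the rate of a flow as soon as one of its ports is saturated. In the resulting allocation, each flow $f$ has a \emph{bottleneck}: a saturated port of $f$ at which no flow $f'$ has $y_{f'}/b_{f'}>y_f/b_f$.

\begin{algorithm}[Share and Evict]\label{alg:det}
Repeat the following for $R$ rounds.
\begin{enumerate}
\item Let $d_k$ be the number of unfinished flows of active coflow $k$. Give each of these flows the bid $b_f=w_k/d_k$.
\item For $32$ time units, serve these flows by progressive filling. Recompute the rates whenever a flow finishes, keeping the bids fixed.
\item For each port $v$, call $\Evict(a)$, where $a_k$ is the work that coflow $k$ received at $v$ in this round.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:det}
Algorithm~\ref{alg:det} leaves weight at most $6\beta$ unfinished. In particular, it is a $(32R,6)$-procedure.
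\end{theorem}

The main step is to show that slow progress in a round forces evictions.

\begin{lemma}\label{lem:round}
Fix a round. Let $D$ be the set of coflows evicted in it, and let $S$ be the set of coflows that are active and unfinished after it. For $k\in S$, let $d'_k$ be the number of its flows that remain unfinished. Then
\[
\sum_{k\in S}w_k\frac{d'_k}{d_k}\le2\,w(D).
\]
\end{lemma}
\begin{proof}
Each remaining flow of $S$ had a bottleneck throughout the round. Assign it to a port that was its bottleneck for at least $16$ time units. Let $S_v$ be the set of flows assigned to port $v$, and let $B_v$ be the total bid of the flows of $D$ at $v$.

By Lemma~\ref{lem:evict}, coflows outside $D$ received at most $4$ work at $v$ in this round. So their total rate at $v$ exceeded $1/2$ for at most $8$ time units. Hence, for each $f\in S_v$, there are at least $8$ time units during which $v$ is a bottleneck of $f$ and the flows of $D$ have total rate at least $1/2$ at $v$. At these times, $(y_f/b_f)B_v\ge1/2$.

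It follows that the work $q_f$ received by $f$ in this round satisfies $q_fB_v\ge4b_f$. Since $\sum_{f\in S_v}q_f\le4$, we get $\sum_{f\in S_v}b_f\le B_v$. Now sum over the ports. The left sides add up to $\sum_{k\in S}w_kd'_k/d_k$. The right sides add up to at most $2w(D)$, because every flow has two ports.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Since $G$ is $1$-feasible, every good satisfies $\sum_{k\in G}a_k\le1$. By Lemma~\ref{lem:evict}, the evicted weight is at most $2\beta$.

Let $U$ be the set of coflows that are active and unfinished at the end. For $k\in U$, let $\rho_{k,r}$ be the ratio $d'_k/d_k$ in round $r$. The logarithms telescope, so
\[
\sum_{r=1}^R\ln\rho_{k,r}\ge-\ln g\ge-R\ln R .
\]
Applying $x\ge1+\ln x$ with $x=R\rho_{k,r}$ gives
\[
R\sum_{r=1}^R\rho_{k,r}\ge R+R\ln R+\sum_{r=1}^R\ln\rho_{k,r}\ge R .
\]
Thus $\sum_r\rho_{k,r}\ge1$, and Lemma~\ref{lem:round} yields $w(U)\le\sum_r\sum_{k\in U}w_k\rho_{k,r}\le4\beta$. Adding the evicted weight completes the proof.
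\end{proof}

Combining Proposition~\ref{prop:reduction}, Theorems~\ref{thm:detlb} and~\ref{thm:det}, and $g\le m^2$, we obtain the following.

\begin{corollary}
The optimal deterministic competitive ratio is $\Theta(\log g/\log\log g)$ as a function of $g$, and $\Theta(\log m/\log\log m)$ as a function of $m$.
\end{corollary}

\section{Randomized Algorithms}\label{sec:rand}

Algorithm~\ref{alg:det} spends constant time to observe each round of congestion. A random sample can predict the load of a port much faster. However, evicting the sampled coflows need not relieve the port, since the unsampled ones remain. We will show that whenever this happens, the evicted weight is large enough to pay for treating that port separately.

\subsection{The Set-Aside Sampling Algorithm}

To \emph{probe} a set of flows with caps $c_f$ means to serve each flow until it finishes or has received at least $c_f$ work in total. This reveals $\min\{p_f,c_f\}$. We probe by always serving, at rate $1$, a maximal matching of the flows that still need service. A flow waits only while one of its ports is busy. So if the values $\min\{p_f,c_f\}$ sum to at most $\Lambda$ at each port, the probe takes at most $2\Lambda$ time.

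Let $W=w(A)$, and set
\[
J=\lceil\log_2(640m^2)\rceil,\qquad\eps=\frac1J,\qquad\sigma=\frac1{16J^2}.
\]
Each port $v$ has a \emph{level} $\ell_v$, initially $1/(mW)$, and starts \emph{unfrozen}. The cap of a flow $f$ with ports $v,v'$ is
\[
c_f=\min\{\sigma,\ w_f\ell_v,\ w_f\ell_{v'}\}.
\]
A flow, finished or not, is active if its coflow is active.

\begin{algorithm}[Set-Aside Sampling]\label{alg:rand}\leavevmode
\begin{enumerate}
\item \emph{Predict.} For passes $i=1,\ldots,J$, let $h=2^i/(mW)$ and do the following.
\begin{enumerate}
\item Let $c'_f$ be the cap that $f$ would have if every unfrozen port had level $h$.
\item Each unfrozen port $v$ draws its own sample $S_v$, which contains each active flow at $v$ independently with probability $\eps$. Probe all sampled flows with caps $c'_f$.
\item Go through the unfrozen ports $v$ in a fixed order. Let $X_k=\sum_{f\in S_v\cap F_k}\min\{p_f,c'_f\}$, and call $\Evict(X/(2\eps))$. If this call evicts weight at least $\eps\sigma/h$, freeze $v$ at its current level. Otherwise set $\ell_v=h$.
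\end{enumerate}
\item \emph{Repair.} Probe all active flows with caps $c_f$. Call an active flow \emph{late} if it is unfinished and $c_f<\sigma$. Drop each coflow with more than $1/(\eps\sigma)$ late flows. Run a separate copy of Algorithm~\ref{alg:det} on the late flows of the active coflows, with $g=1/(\eps\sigma)$. Drop each coflow whose late flows it does not all finish.
\item \emph{Finish.} Let $E$ be the set of unfinished active flows. For $s=2\sigma,4\sigma,\ldots$, up to the first value that is at least $1$, probe the active flows of $E$ with cap $s$. After each probe, call $\Evict(a)$ for each port $v$, where $a_k$ is the sum of $\min\{p_f,s\}$ over the probed flows of $k$ at $v$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:rand}
Algorithm~\ref{alg:rand}, stopped after a suitable time $T=O(\log J)$, is a $(T,169)$-procedure. Hence there is a randomized $O(\log\log m)$-competitive algorithm.
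\end{theorem}

\subsection{Proof of Theorem~\ref{thm:rand}}

We first analyze the algorithm without a time limit. We use the following Chernoff bounds. If $Y$ is a sum of independent variables in $[0,b]$ with mean $\mu\le\bar\mu$, then
\[
\Pr[Y\ge2\bar\mu]\le e^{-\bar\mu/(3b)}\qquad\text{and}\qquad\Pr[Y\le\mu/2]\le e^{-\mu/(8b)}.
\]
The analysis maintains the following property between passes.
\begin{quote}
\textbf{Load invariant.} At each port, the sum of $\min\{p_f,c_f\}$ over the active flows is at most $40$.
\end{quote}

\begin{lemma}\label{lem:predict}
With probability at least $7/8$, the load invariant holds after every pass, Step 1 takes at most $640$ time, and every good in Step 1 satisfies $\sum_{k\in G}a_k\le1$.
\end{lemma}
\begin{proof}
The invariant holds initially, because a coflow has at most $m$ flows at a port. Condition on a history in which it holds at the start of a pass. Write $q_f=\min\{p_f,c'_f\}$. Unfrozen ports have level $h/2$, so $c'_f\le2c_f$. Hence the $q_f$ of the active flows sum to at most $80$ at each port.

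Fix a port $v$. For each coflow $k$ that is active at the start of the pass, let $Q_k$ be the sum of its $q_f$ at $v$. Call $k$ \emph{wide} if $Q_k>hw_k/\sigma$, and \emph{narrow} otherwise. If $v$ is unfrozen, let $N$ be the set of narrow coflows that are active just before the call for $v$. This set depends only on the samples of earlier ports, so it is independent of $S_v$.

We consider four failure events, the last three only for unfrozen $v$. Recall that $q_f\le\sigma$ and $\eps/\sigma=16J$.
\begin{enumerate}
\item[(F1)] The $q_f$ of the flows at $v$ sampled by either endpoint sum to more than $320\eps$. The mean is at most $160\eps$, so this has probability at most $e^{-2J}$.
\item[(F2)] $\sum_{k\in G}X_k>2\eps$. The mean is at most $\eps$, so this has probability at most $e^{-2J}$.
\item[(F3)] $\sum_{k\in N}Q_k>18$ and $\sum_{k\in N}X_k\le9\eps$. Conditioned on $N$, this has probability at most $e^{-2J}$.
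\item[(F4)] The wide coflows with $X_k<\eps Q_k/2$ have total $Q_k$ above $6$. The terms of $X_k$ are at most $hw_k$, so a given wide coflow has $X_k<\eps Q_k/2$ with probability at most $e^{-\eps/(8\sigma)}=e^{-2J}$. By Markov's inequality, the event has probability at most $(80/6)e^{-2J}$.
\end{enumerate}

Suppose that none of these events occurs in the pass. By (F1), the probe takes at most $640\eps$ time. By (F2), the goods have the required property.

It remains to check the invariant. If $v$ is frozen at the end of the pass, then its level is at most $h/2$ and did not change. Other levels can only have changed from $h/2$ to $h$. So the caps at $v$ are unchanged, and the invariant persists there.

Otherwise, the call for $v$ evicted weight less than $\eps\sigma/h$. By Lemma~\ref{lem:evict}, the coflows active after the call have $\sum_kX_k\le8\eps$. By (F4), the wide ones among them have total $Q_k$ at most $16+6$. A narrow coflow has $X_k\le Q_k\le hw_k/\sigma$, so the narrow coflows evicted by the call have total $X_k$ at most $\eps$. Thus $\sum_{k\in N}X_k\le9\eps$, and (F3) gives $\sum_{k\in N}Q_k\le18$. The new caps are at most $c'_f$, so the load at $v$ is at most $16+6+18=40$.

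Summing over the pass in which the first failure occurs, the probability of any failure is at most
\[
2mJ\cdot17e^{-2J}\le34m\,2^{-J}\le1/8. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Assume the event of Lemma~\ref{lem:predict}. The goods of Step 3 also satisfy $\sum_{k\in G}a_k\le1$. So Steps 1 and 3 together evict weight at most $2\beta$.

\emph{Step 2.} The probe takes at most $80$ time. A port frozen in the pass with parameter $h$ has level $\ell_v=h/2$, and its call evicted weight at least $\eps\sigma/(2\ell_v)$. A port that was never frozen has level $2^J/(mW)$. Therefore
\[
\sum_v\frac1{\ell_v}\le\frac{4\beta}{\eps\sigma}+\frac{2m^2W}{2^J}\le\frac{4\beta}{\eps\sigma}+\frac W{320}.
\]
A late flow satisfies $\min\{p_f,c_f\}=w_f\ell_v$ for one of its ports $v$. The load invariant then gives
\[
\sum_{f\text{ late}}w_f\le\sum_v\frac{40}{\ell_v}\le\frac{160\beta}{\eps\sigma}+\frac W8 .
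\]
So the coflows with more than $1/(\eps\sigma)$ late flows have weight at most $160\beta+W/8$. Algorithm~\ref{alg:det} is run with $g=16J^3$ and takes $O(\log J)$ time. By Theorem~\ref{thm:det}, it causes at most $6\beta$ further weight to be dropped.

\emph{Step 3.} Every flow of $E$ has $c_f=\sigma$. By the invariant, the first probe takes at most $160$ time. The calls after each probe reduce the truncated load to at most $4$, so every later probe takes at most $16$ time. There are $O(\log J)$ probes. All flows of $G$ have size at most $1$, so every coflow of $G$ that is still active is finished at the end.

In total, the algorithm takes $O(\log J)$ time, and we let $T$ be this bound. The unfinished weight is at most
\[
2\beta+(160\beta+W/8)+6\beta+\beta=169\beta+W/8 .
\]
Outside the event of Lemma~\ref{lem:predict}, the unfinished weight is at most $W$, which adds at most $W/8$ in expectation. Proposition~\ref{prop:reduction} now gives the competitive ratio.
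\end{proof}

\subsection{Hardness with Randomization}

Sampling works because false alarms are rarer than $1/m$. With enough machines, an adversary can hide the congested ones among harmless machines that look the same for one time unit.

\begin{theorem}\label{thm:randlb}
Every randomized algorithm has ratio $\Omega(\log^*m)$, even for concurrent open shop with unit weights and no release dates.
\end{theorem}

We describe each machine by its \emph{column} of flow sizes. A zero entry means that the flow is absent, and is visible from the start. Sizes will be multiples of a fixed unit, so they become integers after rescaling. We first show that one column can be hidden.

\begin{lemma}\label{lem:hide}
Fix a deterministic algorithm, $n$ jobs, and $0<\rho\le1/n$. Let $\Omega$ be the set of columns whose entries are multiples of $\rho$ and sum to at most $2$. A \emph{decoy} is a uniformly random element of $\Omega$. Suppose that $Z$ machines receive independent decoys, and all other columns are fixed. Let $x$ be any column of multiples of $\rho$. Replacing a uniformly chosen decoy by $x$ changes the distribution of the history up to time $1$ by at most $\sqrt{|\Omega|/Z}$ in total variation.
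\end{lemma}
\begin{proof}
The instances that produce a given history form a product set $\prod_iS_i$. Here $S_i$ consists of the columns that equal the work received on the finished entries of machine $i$ and exceed it on the unfinished entries.

If $x\in S_i$, then $S_i$ meets $\Omega$. Indeed, keep the finished entries, and set each unfinished entry to the next multiple of $\rho$ above its received work. The sum is at most $1+n\rho\le2$.

So placing $x$ on machine $i$ multiplies the probability of each history by
\[
\lambda_i=\mathbf 1[x\in S_i]\cdot\frac{|\Omega|}{|S_i\cap\Omega|}\le|\Omega|,
\]
and creates no new histories. Likewise, placing $x$ on two machines $i\ne j$ multiplies it by $\lambda_i\lambda_j$. Under the all-decoy distribution, we thus have $\E\lambda_i=\E\lambda_i\lambda_j=1$ and $\E\lambda_i^2\le|\Omega|$. The likelihood ratio $\frac1Z\sum_i\lambda_i$ has mean $1$ and variance at most $|\Omega|/Z$. The claim follows from the Cauchy--Schwarz inequality.
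\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:randlb}]
We construct random instances $I_L$ with $n_L$ jobs and $m_L$ machines. Every job has a positive entry, and all entries are multiples of a number $\rho_L$ whose reciprocal is an integer. We maintain two properties.
\begin{enumerate}
\item[(a)] There is always a schedule with $\sum_k\max\{C_k,2\}\le(4-2^{1-L})n_L$.
\item[(b)] For every algorithm, the expected fraction of jobs finished by time $L/2$ is at most $1/2-2^{-L-1}$.
\end{enumerate}
By averaging, it suffices to prove (b) for deterministic algorithms. Let $I_0$ be one job of size $1$ on one machine, with $\rho_0=1$.

\emph{Construction.} Given $I_L$, write $n=n_L$ and $M=m_L$, and set
\[
\gamma=2^{-L-4},\qquad\delta=\frac{\rho_L}{2n},\qquad N=\frac{Mn}{\delta\gamma},\qquad K=\frac{N(4n+N)}{\gamma}.
\]
Take $K$ independent copies of $I_L$ on disjoint jobs and machines. Call these jobs \emph{inner} and these machines \emph{true}. Add $N$ \emph{outer} jobs, each of size $\delta$ on every true machine. Set $n_{L+1}=Kn+N$ and $\rho_{L+1}=\delta/n_{L+1}$, and define $\Omega$ with these two parameters. Add $Z=|\Omega|(KM^2/\gamma)^2$ machines with independent decoy columns. Finally, permute the jobs and the machines uniformly and independently.

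\emph{Property (a).} The decoy machines finish by time $2$. On the true machines, run the schedules of the copies, which end by time $4n$, and then serve the outer jobs. The outer jobs contribute at most $N(4n+N)=\gamma K$ to the sum. Since $\gamma\le2^{-L}$, property (a) holds for $L+1$.

\emph{Property (b).} Call a true machine \emph{exposed} if an inner flow on it receives $\delta$ work by time $1$. Fix one true machine, and first suppose that all the others are replaced by decoys. Condition on the decoys, the copy containing this machine, the machine's position, and the set of its positive entries. There are at least $N$ such entries. At most $n$ of them are inner, and these are placed uniformly.

Until the machine is exposed, the run agrees with the run in which all its positive entries equal $\delta$. In that run, at most $1/\delta$ of these entries receive $\delta$ work by time $1$. So the probability of exposure is at most $n/(\delta N)=\gamma/M$.

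To return to the actual instance, replace the other true machines by decoys one at a time. In each step, condition on all true columns and on the positions of the true machines that remain, and apply Lemma~\ref{lem:hide}. The probability of exposure changes by at most $KM\sqrt{|\Omega|/Z}=\gamma/M$ in total. Hence a given copy has an exposed machine with probability at most $2\gamma$.

Now turn the algorithm for $I_{L+1}$ into a randomized algorithm for $I_L$. The new algorithm embeds its input as the given copy and samples everything else itself. It simulates the run until time $1$ or until the copy is exposed. This needs only the zero pattern of the input, because positive sizes exceed $\delta$. If the copy is exposed, it schedules arbitrarily. Otherwise, it uses its first $1/2$ time unit to perform the simulated work, which is at most $n\delta\le1/2$ per machine. From then on, at time $t$ it does what the simulated algorithm does at time $t+1/2$.

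If the copy is not exposed, any of its jobs that finishes by time $(L+1)/2$ in the simulation finishes by time $L/2$ in the new algorithm. The outer jobs form a fraction at most $\gamma$ of all jobs. By induction, the expected fraction finished by time $(L+1)/2$ is at most
\[
1/2-2^{-L-1}+3\gamma\le1/2-2^{-L-2}.
\]

\emph{Conclusion.} On $I_L$, every algorithm has expected cost at least $Ln_L/4$, while $\OPT\le4n_L$. So the ratio is at least $L/16$. Let $s_L=\max\{n_L,m_L,1/\rho_L,2^{L+4}\}$. Both $n_{L+1}$ and $1/\rho_{L+1}$ are at most $s_L^{O(1)}$, and $|\Omega|\le(1+2/\rho_{L+1})^{n_{L+1}}$. Hence $s_{L+1}\le\exp(s_L^{O(1)})$, which gives $\log^*m_L=O(L+1)$. For a given $m$, take the largest $L$ with $m_L\le m$ and leave the extra ports unused.
\end{proof}

\section{Discussion and Future Directions}

\textbf{The Randomized Ratio.} Our bounds leave the randomized ratio between $\Omega(\log^*m)$ and $O(\log\log m)$. The most expensive part of Algorithm~\ref{alg:rand} is Step 3, which handles flows that are too large to sample reliably. The decoys in Theorem~\ref{thm:randlb} exploit the same unreliability. Is Step 3 optimal?

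\textbf{Other Constraints.} Lemma~\ref{lem:round} uses the fact that each flow has only two possible bottlenecks. For general packing constraints, the ratio $O(\log g)$ is optimal~\cite{LLM}. Which constraint families allow a better ratio?

\textbf{External Predictions.} Algorithm~\ref{alg:rand} generates its own predictions. In the spirit of~\cite{BGHJMS}, one could instead supply an estimate of each coflow's total size. Would this permit a constant ratio?

\end{document}
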